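# Toroidal attractors: periodicity, complements, and the non-existence of a Borel criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barge and Sánchez-Gabites proved that the self-geometric index of a toroidal attractor in $\mathbb R^3$ has the form $\mathbb Z[1/m]$. We refine this index to a canonical sequence of integers and, for unknotted sets, to an infinite word. For attractors both are eventually periodic. This determines exactly which toroidal sets have the complement of a toroidal attractor. We then show that no Borel criterion can finish the job: for each periodic complement, deciding which sets with that complement are attractors is as hard as isomorphism of countable graphs. In particular, the attractors of homeomorphisms of $\mathbb R^n$ form a complete analytic set for every $n\ge3$.

## 1. Introduction

A nonempty compact set $K\subset\mathbb R^n$ is an *attractor* if $K=\bigcap_{k\ge0}f^k(P)$, where $f$ is a homeomorphism of $\mathbb R^n$ and $P$ is a compact *trapping region*, meaning $f(P)\subset\operatorname{int}P$. It is a *local attractor* if $f$ is only required to embed a neighbourhood of $P$.

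A compactum $K\subset \mathbb R^3$ is *toroidal* if it has a neighbourhood basis of solid tori, but none of 3-balls. It is *unknotted* if the tori can be chosen unknotted. It is *weakly tame* if $\mathbb R^3\setminus K$ is homeomorphic to the complement of a compact polyhedron.

A *pair* $(V,W)$ consists of two solid tori with $W\subset\operatorname{int}V$. Its *geometric index* $N(W,V)$ is the least number of points in which a meridian disc of $V$ meets a core of $W$. For a nested basis $(T_j)$ of $K$, the *self-index* $\mathcal N(K)$ is the direct limit of copies of $\mathbb Z$ under multiplication by the numbers $N(T_{j+1},T_j)$.

### Previous results

- The attractors of flows in $\mathbb R^3$ are the weakly tame compacta [S]. A toroidal set is weakly tame if and only if it has finite genus and $\mathcal N(K)\cong\mathbb Z$ [BS2]. Genus zero means unknotted.
- A toroidal attractor has finite genus [BS1].
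- A toroidal local attractor has $\mathcal N(K)\cong\mathbb Z[1/m]$ for some $m\ge 1$. This is the main theorem of [BS2].
- A knotted toroidal attractor is an attractor of a flow [BS3, Theorem 3.1].

These results leave open the unknotted sets with $\mathcal N(K)\not\cong\mathbb Z$, which include unknotted solenoids and Whitehead continua. Later work [MS, H] bounds the entropy on attractors, and [MS, §2.5] records the characterization of toroidal attractors as an open problem.

### New results

A solid torus $U$ is *intermediate* for $(V,W)$ if $(V,U)$ and $(U,W)$ are pairs. Call $(V,W)$ *prime* if $N(W,V)\ge2$ and no intermediate $U$ has both $N(U,V)\ge2$ and $N(W,U)\ge2$. A *prime chain* for $K$ is a neighbourhood basis $(T_j)_{j\ge0}$ in which every $(T_j,T_{j+1})$ is prime. Its *index sequence* is $(N(T_{j+1},T_j))_{j\ge0}$. The index is multiplicative, so if $\mathcal N(K)\not\cong\mathbb Z$, any basis yields a prime chain after passing to a subsequence and refining.

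**Theorem A.** *Let $K$ be toroidal with $\mathcal N(K)\not\cong\mathbb Z$. The index sequences of any two prime chains for $K$ have a common tail. If $K$ is a local attractor, they are eventually periodic. Every periodic sequence of integers $\ge2$ occurs for some attractor.*

This implies the main theorem of [BS2], with $m$ the product over a period, and it is strictly stronger. Take an unknotted solenoid whose successive winding numbers are $2$ and $3$, in an order that is not eventually periodic. It is homeomorphic to the 6-adic solenoid, has genus zero, and has $\mathcal N(K)\cong\mathbb Z[1/6]$. By Theorem A it is not a local attractor.

For unknotted sets we keep more information. *Orient* a solid torus by orienting its core. Two oriented pairs have the same *type* if an orientation-preserving homeomorphism of $S^3$ carries one to the other, respecting the orientations of the cores. A *word* of $K$ is the sequence of types of the pairs $(T_j,T_{j+1})$ in an oriented prime chain.

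Call $K$ **periodic** if it is unknotted, $\mathcal N(K)\not\cong\mathbb Z$, and it has an eventually periodic word. By Lemma 5, this can be checked on any one prime chain, allowing all choices of orientations.

**Theorem B.** *Let $K$ be toroidal. Then $S^3\setminus K$ is homeomorphic to the complement of a toroidal attractor if and only if $K$ is weakly tame or periodic.*

Let $\mathcal K(\mathbb R^n)$ be the space of nonempty compacta with the Hausdorff metric.

**Theorem C.** *Let $K$ be periodic. There is a Borel map $(G,H)\mapsto L(G,H)$ from pairs of graphs on $\mathbb N$ to $\mathcal K(\mathbb R^3)$ such that:*

1. *$L(G,H)$ is toroidal and $S^3\setminus L(G,H)\cong S^3\setminus K$;*
2. *if $G\cong H$, then $L(G,H)$ is an attractor;*
3. *if $G\not\cong H$, then $L(G,H)$ is not even a local attractor.*

The set of pairs of isomorphic graphs is *complete analytic* [FS]: it is analytic, and every analytic set is a preimage of it under a Borel map. In particular it is not Borel. So we obtain a trichotomy.

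| $K$ | Toroidal sets with the same complement as $K$ |
|---|---|
| weakly tame | All are attractors. |
| periodic | Some are attractors, and no Borel set separates these from the rest. |
| neither | None is an attractor. |

There are two further consequences. A *tame solenoid* [JWZZ] is an intersection of nested solid tori, each a thickened closed braid with at least two strands in the previous one, with coherent meridian discs whose diameters tend to zero.

**Corollary D.** *A tame solenoid is an attractor if and only if it is periodic.*

**Corollary E.** *The toroidal attractors form a complete analytic subset of $\mathcal K(\mathbb R^3)$. For every $n\ge3$, the attractors form a complete analytic subset of $\mathcal K(\mathbb R^n)$.*

By contrast, the attractors in $\mathbb R^2$ are the compacta with finitely generated Čech cohomology (see [BS3, §1]).

**Sources of ideas.** Factoring along tori goes back to Schubert [Sch] and to Jaco–Shalen–Johannson theory. For tame solenoids, uniqueness of prime chains is due to Jiang, Wang, Zheng and Zhou [JWZZ]. Related invariants of open manifolds appear in [CMR, GRW]. The proof of Theorem C blows up orbits in the manner of Denjoy, and its last step uses the geometric degree of [MS].

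## 2. Preliminaries

We work in $S^3=\mathbb R^3\cup\{\infty\}$ and write $V^*=S^3\setminus\operatorname{int}V$. All solid tori and surfaces are tame. By Moise's theorems, tameness is preserved by open embeddings, tame surfaces can be put in polyhedral general position, and the index is a topological invariant of a pair. See [M] and [MS, §2].

We use the following facts. The first four come from [Sch] (see also [BS2, GRW]), and the fifth is standard.

- **(F1)** $N(W,V)=N(W,U)N(U,V)$ for intermediate $U$. Here $W$ may also be a polygonal simple closed curve.
- **(F2)** $N(W,V)=0$ if and only if $W$ lies in a ball in $V$.
- **(F3)** If $N(W,V)\ge1$ and $W$ is unknotted, then $V$ is unknotted.
- **(F4)** If $V,W$ are unknotted and $N(W,V)=1$, then $V\setminus\operatorname{int}W\cong\partial V\times[0,1]$.
- **(F5)** Let $A$ be a properly embedded annulus in a solid torus $U$ whose boundary curves wind $p\ge1$ times along $U$. Then $A$ is parallel to one of the two annuli into which $\partial A$ cuts $\partial U$. If $p=1$, it is parallel to both.
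- **(F6)** (Mathieu [Ma]; Kouno–Motegi–Shibuya [KMS].) If $V,W$ are unknotted and $N(W,V)\ge3$, then any nonzero number of full twists along a meridian disc of $V$ makes $W$ knotted.

By (F1) and (F3), every torus in a prime chain of an unknotted set is unknotted. From (F1) and (F2) we also get:

$(*)$ If $N(U,V)\ge1$, an essential simple closed curve on $\partial U$ lies in a ball in $V$ if and only if it is a meridian of $U$.

**Lemma 1.** *Let $(V,W)$ be a pair, $D$ a meridian disc of $V$, and $\beta:S^1\to\operatorname{int}W$ a continuous loop generating $\pi_1(W)$. If $\beta^{-1}(D)$ has $k$ points, then $N(W,V)\le k$.*

*Proof.* We may take $D$ polyhedral. Replace a short arc of $\beta$ around each of these $k$ parameters by a polygonal arc crossing $D$ at most once. Approximate the remaining arcs by polygonal arcs missing $D$. General position gives a simple closed curve $\beta'$, homotopic to $\beta$ in $\operatorname{int}W$, that meets $D$ at most $k$ times. It lies in no ball in $W$, so
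$$k\ge N(\beta',V)=N(\beta',W)N(W,V)\ge N(W,V).\qquad\square$$

## 3. Unique factorization

In Lemmas 2 and 3, $(V,W)$ is a pair with $N(W,V)\ge1$, and $X=V\setminus\operatorname{int}W$.

**Lemma 2.** *The manifold $X$ is irreducible. A torus $S\subset\operatorname{int}X$ separating $W$ from $\partial V$ is incompressible in $X$ and bounds an intermediate solid torus.*

*Proof.* A sphere in $X$ bounds a ball in $V$, and this ball misses $W$ by (F2). So $X$ is irreducible, and no sphere separates $W$ from $\partial V$. Compressing $S$ in $X$ would produce such a sphere, so $S$ is incompressible in $X$.

By the loop theorem, $S$ compresses in $V$. The compressing disc must lie in the region $Y\supset W$ bounded by $S$. Cutting $Y$ along it leaves a ball, so $Y$ is a solid torus. $\square$

**Lemma 3.** *Let $U,U'$ be intermediate solid tori.*

1. *If $N(U,V)<N(U',V)$, an ambient isotopy supported in $\operatorname{int}X$ moves $U'$ into $\operatorname{int}U$.*
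2. *If $N(U,V)=N(U',V)$ and $W$ is unknotted, such an isotopy moves $U'$ onto $U$.*

*Proof.* Isotope so that $\partial U$ and $\partial U'$ are transverse and meet in as few curves as possible. We claim that one of the following holds:

(a) one of $U,U'$ lies in the interior of the other;

(b) some intermediate solid torus has index one in both $U$ and $U'$.

If the boundaries are disjoint then (a) holds, because both solid tori contain $W$ and miss $V^*$.

Otherwise, Lemma 2 and the innermost disc argument show that all intersection curves are essential in both tori. They cut $\partial U'$ into annuli lying alternately in $U$ and $U^*$. None of these annuli cuts off from $U$ or $U^*$ a product region contained in $X$, since pushing $\partial U$ across that region would remove intersection curves. Let $p\ge0$ be the winding number of the curves in $U$.

*Suppose $p=1$.* By (F5), an annulus of $\partial U'\cap U$ cuts $U$ into two product regions. One of them misses $W$, a contradiction.

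*Suppose $p\ge2$.* Take an annulus $A$ of $\partial U'\cap U^*$. Its boundary cuts $\partial U$ into annuli $B,B'$, and $A$ cuts $U^*$ into regions bounded by $A\cup B$ and $A\cup B'$. Let $R$ be the region missing $V^*$, say $\partial R=A\cup B$. Then $R\subset X$.

By Lemma 2, $Y=U\cup R$ is an intermediate solid torus. The annulus $B$ is properly embedded in $Y$ and cuts it into $U$ and $R$. By $(*)$, its boundary curves are not meridians of $Y$. So (F5) shows that $U$ or $R$ is a product region over $B$. It is not $U$, because the core of $B$ does not generate $\pi_1(U)$. Hence it is $R$, a contradiction.

*So $p=0$.* By $(*)$, the curves are meridians of both $U$ and $U'$. Consider the component of $U\cap U'$ containing $W$. Its boundary components are tori, made of annuli taken alternately from $\partial U$ and $\partial U'$. One of them separates $W$ from $\partial V$, and so bounds an intermediate solid torus $Y$.

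The set $S^3\setminus U$ is connected, misses $\partial Y$, and contains $\partial V$. Hence $Y\subset U$, and likewise $Y\subset U'$. The core $c$ of an annulus of $\partial Y\cap\partial U$ is a meridian of $U$, so by $(*)$ it is a meridian of $Y$. A meridian disc of $Y$ bounded by $c$ and meeting a core of $Y$ once is therefore a meridian disc of $U$. Thus $Y$, slightly shrunk, has index one in $U$. The same holds in $U'$. This gives (b) and proves the claim.

If the indices of $U$ and $U'$ in $V$ differ, (b) is impossible, and in (a) the torus of larger index is the inner one. This proves (1).

Under the hypotheses of (2), the inclusions in (a) or (b) have index one, and all the tori are unknotted by (F3). The isotopy then comes from (F4). $\square$

**Lemma 4.** *Let $(T_j)$ be a prime chain for $K$, and put $n_0=1$ and $n_j=N(T_j,T_0)$. Every solid torus neighbourhood $U\subset\operatorname{int}T_0$ of $K$ has $N(U,T_0)=n_j$ for some $j$.*

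*Proof.* For large $l$ we have $T_l\subset\operatorname{int}U$, so $N(U,T_0)\ge1$. Suppose $n_a<N(U,T_0)<n_{a+1}$, and take $l>a+1$.

If $a\ge1$, use Lemma 3(1) in $(T_0,T_l)$ to move $U$ into $\operatorname{int}T_a$. Then use it in $(T_a,T_l)$, applying the inverse isotopy to $U$, to arrange that $T_{a+1}\subset\operatorname{int}U$. This contradicts the primality of $(T_a,T_{a+1})$. $\square$

**Proof of the first two assertions of Theorem A.** Let $(T_j)$ and $(T'_j)$ be prime chains. Discard initial terms so that $T'_0\subset\operatorname{int}T_0$, and write $\nu(U)=N(U,T_0)$.

By Lemma 4, every $\nu(T'_k)$ is some $n_j$. By the same lemma for the other chain, every $n_j$ with $j$ large is some $\nu(T'_k)$. So the strictly increasing sequences $\nu(T_j)$ and $\nu(T'_k)$ have a common tail. The index sequences are their successive ratios, so they too have a common tail.

Now let $K$ be a local attractor of $f$. Take $T_0$ inside a trapping region, and an iterate $g$ of $f$ with $g(T_0)\subset\operatorname{int}T_1$. Refine $(T_0,g(T_0))$ into prime pairs,
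$$T_0=U_0\supset U_1\supset\dots\supset U_r=g(U_0),\qquad\text{and put } U_{j+r}=g(U_j).\tag{1}$$
Then $(U_j)$ is a prime chain with periodic index sequence. $\square$

## 4. Words and complements

**Lemma 5.** *Let $(T_j)$ and $(T'_j)$ be prime chains for an unknotted set $K$, the second one oriented. Then $(T_j)$ can be oriented so that the two words have a common tail.*

*Proof.* By the preceding proof, we may discard initial terms so that both chains lie in the interior of a solid torus $T_{-1}$ and $N(T_j,T_{-1})=N(T'_j,T_{-1})\geq 1$ for all $j\ge 0$.

Lemma 3(2) inductively gives homeomorphisms $\varphi_j$, isotopic to the identity and compactly supported in $\operatorname{int}T_{j-1}\setminus K$, with $\varphi_j\cdots\varphi_0(T'_j)=T_j$. Orient $T_j$ by this map. Then $\varphi_{j+1}\cdots\varphi_0$ carries the oriented pair $(T'_j,T'_{j+1})$ to $(T_j,T_{j+1})$. $\square$

**Proposition 6.** *Let $K,L$ be toroidal, with $K$ unknotted and $\mathcal N(K)\not\cong\mathbb Z$. There is an orientation-preserving homeomorphism $h:S^3\setminus K\to S^3\setminus L$ if and only if $L$ is unknotted, $\mathcal N(L)\not\cong\mathbb Z$, and $K$ and $L$ have a common word.*

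*Proof.* Suppose chains $(T_j)$ and $(U_j)$ give the same word, and let $h_j$ carry the oriented pair $(T_j,T_{j+1})$ to $(U_j,U_{j+1})$. On $\partial T_j$, both $h_{j-1}$ and $h_j$ respect the oriented meridian and longitude, so they are isotopic there. Adjust $h_j$ in a collar to make them agree.

Define $h$ as $h_0$ on $T_1^*$ and as $h_j$ on $T_j\setminus\operatorname{int}T_{j+1}$. This is the required homeomorphism. For later use, note that each $h|T_j^*$ extends to a homeomorphism of $S^3$.

Conversely, let $h$ be given, and let $(T_j)$ be an oriented prime chain for $K$. The sets $U_j=h(T_j^*)^*$ form a nested neighbourhood basis of $L$ and are bounded by tori. By Lemma 2, applied to a basis of $L$, they are solid tori for large $j$. Since $h(T_j^*)$ is also a solid torus, both $U_j$ and $h(T_j^*)$ are unknotted.

We have $N(T_j^*,T_{j+1}^*)\ge2$. Indeed, index zero would give a sphere separating $T_{j+1}$ from $\partial T_j$. Index one would make the region between the two tori a product, by (F4), forcing $N(T_{j+1},T_j)=1$. Hence $N(T_{j-1}^*,T_{j+1}^*)\ge4$.

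Up to isotopy and composition with a homeomorphism of $S^3$, the map $h|T_{j+1}^*$ is a power of the meridional twist of $T_{j+1}^*$. For large $j$ it leaves $T_{j-1}^*$ unknotted, so the power is zero by (F6). Therefore $h|T_{j+1}^*$ extends to an orientation-preserving homeomorphism of $S^3$, which carries $(T_j,T_{j+1})$ to $(U_j,U_{j+1})$.

Orient each $U_j$ by the image under $h$ of the oriented longitude of $T_j$. A tail of $(U_j)$ is then a prime chain with the same word as the corresponding tail of $(T_j)$. $\square$

## 5. A model attractor

Let $\mathbb D\subset\mathbb C$ be the closed unit disc, and let $T=\mathbb D\times S^1$ be standardly embedded in $\mathbb R^3$. Split $S^1$ into two closed arcs $J,J'$ with common endpoints. Put $C=\mathbb D\times J$ and $C'=\mathbb D\times J'$.

**Proposition 7.** *Let $(V,W)$ be an oriented pair of unknotted solid tori with index $d\ge2$. There is an orientation-preserving diffeomorphism $f$ of $S^3$, fixing $\infty$, such that $(T,f(T))$ has the type of $(V,W)$ when $f(T)$ is oriented by $f$, and:*

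- **(M1)** *$T\cap f^{-1}(C)=\bigcup_{k=1}^d\mathbb D\times J_k$ for disjoint closed intervals $J_k\subset\operatorname{int}J$.*
- **(M2)** *On $\mathbb D\times J_k$ we have $f(z,t)=(a_k(z),b_k(t))$. Here $b_k:J_k\to J$ is an affine bijection, and $a_k(z)$ is $c_k+\lambda z$ or $c_k+\lambda\bar z$, with $\lambda>0$, $c_k\in\mathbb R$ and $c_1=0$. The discs $a_k(\mathbb D)$ are disjoint.*
- **(M3)** *$f$ maps $C'$ into itself by a contraction.*

*Proof.* Identify $V$ with $T$, and straighten a meridian disc realizing the index. After an isotopy, the oriented core $\gamma$ of $W$ is smooth, and over an interval slightly larger than $J$ it consists of $d$ straight segments. We may give these segments distinct real first coordinates $c_1=0,c_2,\dots,c_d$, numbered in the order in which $\gamma$ traverses them.

Choose $J_1<\dots<J_d$ in $\operatorname{int}J$. Parametrize $\gamma$ by $S^1$, respecting orientation, so that $J_k$ maps affinely onto $\{c_k\}\times J$ and $J'$ maps affinely onto a short straight segment outside $C$.

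Thicken this parametrization to an orientation-preserving embedding $f$ of $T$ onto a thin tube about $\gamma$, of product form near the $J_k$ and $J'$. The choice between $z$ and $\bar z$ is dictated by orientation. This gives (M1)–(M3).

On the remaining arcs, insert twists so that $f$ takes longitude to longitude. Since $f(T)$ is unknotted, $f$ extends over $T^*$. Adjust the extension inside $T^*$ so that it fixes $\infty$. $\square$

Put $K_0=\bigcap_{m\geq 0} f^m(T)$. This is an attractor. It is toroidal by (F1) and (F2), since $N(f^m(T),T)=d^m\neq0$.

Suppose $(V,W)$ is split into oriented prime pairs. Iterating the splitting as in (1) shows that the periodic repetition of their types is a word of $K_0$.

**End of the proof of Theorem A.** Given $m_0,\dots,m_{r-1}\ge2$, let $V_0$ be unknotted, and let $V_{j+1}$ be a thin neighbourhood of the $(m_j,1)$-cable of the core of $V_j$. These tori are unknotted, and $N(V_{j+1},V_j)=m_j$. Each pair is prime by Lemma 2, because every incompressible torus in a cable space is boundary parallel. Apply Proposition 7 to $(V_0,V_r)$. $\square$

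**Proof of Theorem B.** A weakly tame set is itself an attractor [S]. If $K$ is periodic, choose an oriented prime chain $(V_j)$ whose word is periodic, of period $r$, and apply Proposition 7 to $(V_0,V_r)$. Then $K$ and $K_0$ have a common word, so their complements are homeomorphic by Proposition 6.

For the converse, both properties depend only on $S^3\setminus K$. For weak tameness, this holds because $\mathbb R^3\setminus K$ is that connected manifold minus a point. For periodicity it follows from Proposition 6, since mirror images of periodic sets are periodic. So we may assume that $K$ is itself an attractor, of a homeomorphism $f$.

If $K$ is knotted, it is weakly tame by [BS3] and [S]. If $K$ is unknotted and $\mathcal N(K)\cong\mathbb Z$, it is weakly tame by [BS2]. Otherwise, form the chain (1) using an even iterate $g$ of $f$, which preserves the orientation of $S^3$. Orient $U_0,\dots,U_{r-1}$ arbitrarily, and transport these orientations by $g$. The resulting word is periodic. $\square$

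**Proof of Corollary D.** A tame solenoid $K$ has $\mathcal N(K)\not\cong\mathbb Z$, so it is not weakly tame. Necessity therefore follows from Theorem B.

For sufficiency we use two results of [JWZZ].

- By their Proposition 3.2, $K$ has a defining sequence of thickened braids $(V_j)$ with no essential torus between consecutive terms. This is a prime chain.
- By their Theorem 3.4, two tame solenoids are ambiently homeomorphic in $S^3$ if they have defining sequences $(A_j)$, $(A'_j)$ with the following property: there are orientation-preserving homeomorphisms $h_j$ of $S^3$ such that $h_j(A_j)=A'_j$ and $h_{j+1}=h_j$ on $A_j^*$.

By Lemma 5, after discarding terms and choosing orientations, the word of $(V_j)$ has some period $r$. Doubling $r$ if necessary, $V_r$ winds positively in $V_0$. It is an unknotted thickened braid. So the type of $(V_0,V_r)$ is realized as $(T,f(T))$ by a Smale–Williams map $f$, which covers a linear expanding map of $S^1$ and contracts meridian discs. As in Proposition 7, we can choose $f$ to extend to $S^3$ and fix $\infty$.

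The attractor of $f$ is a tame solenoid with the same word as $K$. The first half of the proof of Proposition 6 supplies the maps $h_j$ for the sequences $(V_{jr})$ and $(f^j(T))$. So a homeomorphism of $S^3$ carries $K$ to this attractor. Since the complement is connected, we may assume that it fixes $\infty$. $\square$

## 6. Proof of Theorem C

Take $f$ and $K_0$ from Section 5 with $S^3\setminus K_0\cong S^3\setminus K$. From now on, $T_m=f^m(T)$.

We attach small decorations to $K_0$ along a sequence of orbits. When $G\cong H$, the map $f$ will lift to the decorated set. When $G\not\cong H$, the decorations will force every self-homeomorphism to fix a whole cross-section, which is incompatible with attraction.

### 6.1. Marked orbits

For a string $w$ in the letters $1,\dots,d$, let $a_w$ be the corresponding composition of the maps $a_k$. Induction using (M1) and (M2) gives
$$T_m\cap C=\bigcup_{|w|=m}a_w(\mathbb D)\times J,\qquad K_0\cap C=\Lambda\times J,$$
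where $\Lambda\subset\mathbb R$ is a Cantor set.

Since $c_1=0$, all the points $a_w(0)$ lie in $\Lambda$. So the core $\alpha_m=f^m(\{0\}\times S^1)$ of $T_m$ satisfies
$$\alpha_m\cap C=\bigcup_{|w|=m}\{a_w(0)\}\times J\subset K_0.\tag{2}$$

By (M3), $K_0$ is the union of the sets $f^n(\Lambda\times J)$, $n\ge0$, and one point. By Baire's theorem, $K_0$ has empty interior.

Let $t_0$ be the fixed point of $b_1$, and let $D=\mathbb D\times\{t_0\}$. Then $f(D)\subset D$. Put
$$\Omega=\operatorname{int}\mathbb D\times\Big(\operatorname{int}J\setminus\bigcup_k J_k\Big).$$
By (M1), $f$ maps both $\Omega$ and $T\setminus C$ into $T\setminus C$. Hence the sets $f^n(\Omega)$, $n\in\mathbb Z$, are pairwise disjoint.

Fix $t_*\in\operatorname{int}J\setminus\bigcup_k J_k$. Choose a dense sequence $(x_i)_{i\ge1}$ in $\Lambda$ such that the points $a_1^i(x_i)$ are distinct and nonzero. Put
$$q_i=(a_1^i(x_i),t_*)\in K_0\cap\Omega,\qquad p_i=f^{-i}(q_i)=(x_i,b_1^{-i}(t_*)).$$
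Since $b_1^{-i}(t_*)\to t_0$,
$$\text{every point of }K_0\cap D\text{ is a limit of a subsequence of }(p_i).\tag{3}$$

The $q_i$ are distinct and converge to $(0,t_*)$, which is not one of them. So they are the centres of pairwise disjoint round balls $Q_i\subset\Omega$, in the coordinates $(z,t)$. Their orbits miss $D$, because they eventually leave $C$. Their orbits also miss $\mathbb D\times\partial J$, by (M1).

Let $\mathbb B$ be the closed unit ball of $\mathbb C\times\mathbb R$, and let $\mathbb B_-$ be its half $\{\operatorname{Im}z\le0\}$. For $i\ge1$ and $n\in\mathbb Z$, define charts
$$e_{i,n}:\mathbb B\to S^3,\qquad e_{i,n}(y)=f^n(q_i+\varepsilon_{i,n}y).$$
Choose $\varepsilon_{i,n}>0$ so small that $B_{i,n}=e_{i,n}(\mathbb B)$ lies in $f^n(Q_i)\cap\operatorname{int}T$, misses $D\cup(\mathbb D\times\partial J)$, and has diameter less than $2^{-i-|n|}$.

The balls $B_{i,n}$ are pairwise disjoint. Since $K_0$ is invariant and $\Lambda\subset\mathbb R$,
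$$e_{i,n}^{-1}(K_0)\subset\{\operatorname{Im}z=0\}.\tag{4}$$

### 6.2. Decorations

Let $S_+=\partial\mathbb B\setminus\mathbb B_-$ be the open upper hemisphere. Fix a Cantor set $\Delta\subset S_+$ on a great circle through its pole. For nonempty compact $E\subset\Delta$, define
$$O_E=S_+\setminus E,\qquad \rho_E(u)=\tfrac14\operatorname{dist}(u,\partial\mathbb B\setminus O_E),$$
$$Z_E=\{ru:\ u\in\partial\mathbb B,\ 0\le r\le\rho_E(u)\}.$$
Then $\rho_E\le\frac12$ and $Z_E\cap\mathbb B_-=\{0\}$. The interior of $Z_E$ is $\{ru:u\in O_E,\ 0<r<\rho_E(u)\}$. It is connected and dense in $Z_E$.

**Lemma 8.** *If $Z_E\cong Z_F$, then $E\cong F$. If $E\cong F$, some homeomorphism of $\mathbb B$ fixes $\partial\mathbb B\cup\mathbb B_-$ pointwise and carries $Z_E$ onto $Z_F$.*

*Proof.* By invariance of domain, a homeomorphism $Z_E\to Z_F$ preserves frontiers. The frontier of $Z_E$ is the one-point compactification of $O_E$. Since $O_E$ has more than one end, the added point is its only non-manifold point. Hence $O_E\cong O_F$. Their spaces of ends are $E$ and $F$, each with an isolated point added, so $E\cong F$.

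Conversely, a homeomorphism between totally disconnected compact subsets of the plane extends to the plane [M, Chapter 13]. Apply this in $S_+$. Composing if necessary with the reflection fixing $\Delta$, we may assume the extension preserves orientation. By the Schoenflies theorem we may then make it compactly supported.

This gives a homeomorphism $h$ of $\partial\mathbb B$ with $h(E)=F$, isotopic to the identity relative to the lower hemisphere. Cone $h$ over $\frac12\mathbb B$, and use the isotopy on the outer shell. This carries $Z_E$ to the star-shaped set with radial function $\sigma=\rho_E\circ h^{-1}$.

Both $\sigma$ and $\rho_F$ are positive exactly on $O_F$. On the radius through $u\in O_F$, map $[0,\sigma(u)]$ and $[\sigma(u),1]$ affinely onto $[0,\rho_F(u)]$ and $[\rho_F(u),1]$. Use the identity on the other radii. Points move by at most $|\sigma(u)-\rho_F(u)|$, so this bijection is continuous. Composing the two maps proves the lemma. $\square$

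Camerlo and Gao [CG] proved that isomorphism of countable structures is Borel reducible to homeomorphism of nonempty compact subsets of the Cantor set. Apply this to graphs carrying an integer label $i$, coded by unary predicates. We obtain Borel maps $G\mapsto E_i(G)\subset\Delta$ such that
$$E_i(G)\cong E_j(H)\iff i=j\text{ and }G\cong H.\tag{5}$$

Given $G$ and $H$, put $E_{i,-i}=E_i(H)$, and $E_{i,n}=E_i(G)$ for $n\ne-i$. Define
$$Z_{i,n}=e_{i,n}(Z_{E_{i,n}}),\qquad L=L(G,H)=K_0\cup\bigcup_{i,n}Z_{i,n}.$$
The decorations $Z_{i,n}$ meet $K_0$, and their diameters tend to zero uniformly in $G,H$. So $L$ is compact. Since $Z_E$ depends continuously on $E$, the map $(G,H)\mapsto L$ is Borel.

### 6.3. Proof of assertion 1

Define a map of $\mathbb B$ that collapses $Z_E$ to the origin:
$$\pi_E(ru)=\frac{\max(r-\rho_E(u),0)}{1-\rho_E(u)}\,u.$$
It fixes $\partial\mathbb B\cup\mathbb B_-$ pointwise and maps $\mathbb B\setminus Z_E$ bijectively onto $\mathbb B\setminus\{0\}$.

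Let $\pi:S^3\to S^3$ be $e_{i,n}\pi_{E_{i,n}}e_{i,n}^{-1}$ on each $B_{i,n}$, and the identity elsewhere. It is continuous, because the diameters of the balls tend to zero. By (4), $L=\pi^{-1}(K_0)$. The restriction $S^3\setminus L\to S^3\setminus K_0$ is a closed continuous bijection, hence a homeomorphism.

Put $W_m=\pi^{-1}(T_m)$, so that $W_0=T$ and $\bigcap_m W_m=L$. Fix $m$. For each $(i,n)$, choose $s\in(0,1)$ with $e_{i,n}(s\mathbb B)\subset\operatorname{int}T_m$. Writing $\rho=\rho_{E_{i,n}}(u)$, replace the collapse on the segment $[0,\rho+s(1-\rho)]$ of each radius by the linear map onto $[0,s]$.

The result is a homeomorphism $\pi_m$ of $S^3$. It fixes $K_0$ pointwise and preserves $C$ and $C'$. Wherever $\pi_m$ and $\pi$ differ, both take values in $\operatorname{int}T_m$. Hence $W_j=\pi_m^{-1}(T_j)$ for $j\le m$.

So the $W_m$ are nested solid tori with $N(W_m,T)=d^m$, and $L$ is toroidal.

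### 6.4. Proof of assertion 2

Suppose $G\cong H$. Applying Lemma 8 in each ball $B_{i,-i}$ gives a homeomorphism of $\mathbb R^3$ that fixes $K_0$ and carries $L(G,G)$ onto $L(G,H)$. So we may assume $G=H$. Then $E_{i,n}$ does not depend on $n$.

Define $\tilde f$ as $e_{i,n+1}e_{i,n}^{-1}$ on $Z_{i,n}$, and as $\pi^{-1}f\pi$ off the decorations. This is a bijection of $S^3$ fixing $\infty$, and $\pi\tilde f=f\pi$.

If $x$ lies in no decoration, the fibre $\pi^{-1}(f\pi(x))$ is a single point. Compactness then gives continuity of $\tilde f$ at $x$.

Near $Z_{i,n}$, in the charts $e_{i,n}$ and $e_{i,n+1}$, the map $\tilde f$ is
$$ru\longmapsto\big(\min(r,\rho(u))+\kappa\max(r-\rho(u),0)\big)u,$$
where $\rho=\rho_{E_i(G)}$ and $\kappa=\varepsilon_{i,n}/\varepsilon_{i,n+1}$. This is continuous too.

So $\tilde f$ is a homeomorphism. Since $\tilde f(W_m)=W_{m+1}$, the torus $T$ is a trapping region with attractor $L$.

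### 6.5. Proof of assertion 3

**Lemma 9.** *Suppose $G\not\cong H$. Let $g$ be a continuous map from a neighbourhood of $L$ to $S^3$ that restricts to a self-homeomorphism of $L$. For all large $m$, we have $g(W_m)\subset\operatorname{int}T$, and $W_m$ has a core $\beta_m$ with exactly $d^m$ points in $g^{-1}(D)$.*

*Proof.* By (4), $\operatorname{int}L\cap\operatorname{int}B_{i,n}=\operatorname{int}Z_{i,n}$. Since $Z_{i,n}$ is a compact subset of $\operatorname{int}B_{i,n}$, its interior is a component of $\operatorname{int}L$. There are no other components, because $K_0$ has empty interior.

By invariance of domain, $g$ permutes these components, and hence their closures $Z_{i,n}$. By (5) and Lemma 8, $Z_{i,-i}$ is homeomorphic to no other decoration, so $g$ preserves it. It contains $p_i$, and its diameter tends to zero as $i\to\infty$. By (3), $g$ therefore fixes $L\cap D=K_0\cap D$ pointwise. Since $g$ is injective on $L$,
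$$L\cap g^{-1}(D)=L\cap D.\tag{6}$$

In particular $g(L\cap C')$ misses $D$. By compactness, for large $m$ the set $g(W_m\cap C')$ misses $D$, and $g(W_m)\subset\operatorname{int}T$.

Take $\beta_m=\pi_m^{-1}(\alpha_m)$. By (2), its part in $C$ consists of $d^m$ straight segments contained in $K_0\subset L$. By (6), each has exactly one point in $g^{-1}(D)$. The rest of $\beta_m$ lies in $W_m\cap C'$ and has none. $\square$

Suppose now that $G\not\cong H$ and that $L$ is a local attractor. Choose $k\ge1$ so that $V=W_k$ lies in a trapping region, and an iterate $g$ with $g(V)\subset\operatorname{int}W_{k+1}$. Then $\delta=N(g(V),V)$ is a multiple of $d$. It is nonzero, because $g(V)$ contains some $W_l$ in its interior. So $\delta\ge2$.

For $m>k$, multiplicativity and invariance of the index give
$$N(g(W_m),T)=N(g(W_m),g(V))\,N(g(V),V)\,N(V,T)=d^{m-k}\,\delta\, d^k=\delta\,d^m.$$
But Lemmas 1 and 9 give $N(g(W_m),T)\le d^m$ for large $m$. This contradiction completes the proof of Theorem C. $\square$

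## 7. Proof of Corollary E

A trapping region can be enlarged slightly to a finite union $P$ of rational cubes without changing the attractor. For fixed $P$, the conditions $f(P)\subset\operatorname{int}P$ and $K=\bigcap_k f^k(P)$ are Borel in $(K,f)\in\mathcal K(\mathbb R^n)\times\operatorname{Homeo}(\mathbb R^n)$. So the attractors form an analytic set.

Having a solid torus neighbourhood inside one's own open $1/k$-neighbourhood is an open condition on a compactum. The same holds for ball neighbourhoods. So the toroidal sets form a Borel set. The first assertion now follows from Theorem C and [FS].

For the second, construct $L=L(G,H)$ from the $(2,1)$-cable pair, and consider $L\times\{0\}\subset\mathbb R^3\times\mathbb R^{n-3}$. If $G\cong H$, this is an attractor: take the product of the attracting map with a linear contraction.

Suppose $G\not\cong H$. Each $W_m$ has winding number $2^m$ in $T$. So $\check H^1(L;\mathbb Z)=\mathbb Z[1/2]$, with $H^1(W_m)$ embedded as $2^{-m}\mathbb Z$.

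A self-homeomorphism $g$ of $L$ acts on this group as multiplication by a rational number $\mu$. Extend $g$ continuously to a neighbourhood of $L$ in $\mathbb R^3$. The loop $g\circ\beta_m$ of Lemma 9 has winding number $\pm2^m\mu$ in $T$, and it meets $D$ at $2^m$ parameters. Hence $|\mu|\le1$. The same argument applies to $g^{-1}$, so $\mu=\pm1$.

Suppose $L\times\{0\}$ were an attractor of a homeomorphism $g$ of $\mathbb R^n$, with polyhedral trapping region $P$. Let $I\subset\check H^1(L)$ be the image of $H^1(P)$, which is finitely generated. Continuity of Čech cohomology gives
$$\mathbb Z[1/2]=\check H^1(L)=\bigcup_{k\ge0}(g^*)^{-k}I=I,$$
a contradiction. So $L(G,H)\times\{0\}$ is an attractor exactly when $G\cong H$. $\square$
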